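# Neural Canonical Transformation with Exact Slow Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural canonical transformation aims to extract slow collective modes from equilibrium data while modeling the phase space density. We show that its two existing training objectives cannot resolve the slow modes: their infima depend only on the product of the latent frequencies. We then keep the symplectic network, change the latent Hamiltonian and the loss, and prove that the method becomes exact for every confining potential, integrable or not. With $n\ge6$ degrees of freedom, finite real NVP networks approach the Gibbs density, the $m\le n-4$ slowest modes, and their frequencies simultaneously. The excess loss bounds the relative error of each frequency, however high the energy barriers. The proof rests on a new approximation theorem, by which $m$ outputs of an invertible network approximate arbitrary functions together with their gradients. Two linked potential wells show that this fails in three dimensions. For harmonic systems we also obtain a bound on the whole spectrum that is uniform over all networks.

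## I. Introduction

A good choice of canonical variables exposes the few slow motions that govern a many-particle system. Normal modes do this near a stable equilibrium. For a molecule that moves between several conformations, the slow variables are nonlinear and usually have to be learned. The standard methods learn them from time series [1].

Li, Dong, Zhang, and Wang [2] proposed to learn them from equilibrium information alone. Their neural canonical transformation is a symplectic normalizing flow that maps the system toward independent harmonic oscillators. The oscillators of lowest frequency are taken as the slow modes, and the same invertible network generates configurations with a tractable likelihood. The evidence for this identification is numerical. As the authors point out, a perfect fit requires an integrable system.

In this paper we remove the integrability requirement and prove that the slow modes are recovered. We first show that the objective has to change, because a sufficiently large network can attach any frequencies with a given product to the same collective variables, at an arbitrarily small cost (Theorem 1). We then prove that invertibility places no restriction on the slow coordinates (Theorem 2). This leads to our main result, a loss whose infimum corresponds to the exact density and the exact slow modes (Theorem 3). All results are analytical.

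Several lines of work are related. References [3,4] learn eigenfunctions of the Langevin generator variationally, with networks that are not invertible. Wu and Noé [5] split the output of a flow into reaction coordinates and Gaussian noise, and train it on trajectories. We adopt their prior. Closest to our loss is that of Nateghi, Wu, and Nüske [6], who train some outputs of a flow with a generator eigenvalue objective on equilibrium samples. Reference [7] extends a given nondegenerate collective variable to a bijection. To our knowledge, none of these works shows that a flow can reach the exact slow modes. This is not automatic, because eigenfunctions can have critical points and closed level sets, while the coordinates of a diffeomorphism cannot.

The known universality theorems do not settle the question. They approximate distributions or invertible targets [8], approximate general targets without derivatives [9], or add dimensions [10]. Frequencies depend on derivatives, and added dimensions forfeit the exact likelihood of the physical variables. The dimension condition in our theorem is related to the threshold $\lfloor n/2\rfloor$ known for Sobolev homeomorphisms [11].

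Section II defines the slow modes and analyzes the existing objectives. Section III presents the model, the main theorem, and its applications. Section IV treats two examples, and Sec. V discusses limitations. The longer proofs are in the appendices.

## II. Theoretical background

### A. Slow modes of Hamiltonian systems

We use mass-weighted coordinates $q\in\mathbb R^n$, set $k_BT=1$, and take $H=|p|^2/2+V(q)$. The Gibbs density is $\pi=e^{-H}/Z$, its coordinate marginal is $\mu$, and $\langle\cdot\rangle$ is the Gibbs average. The space $H^1(\mu)$ has squared norm $\langle f^2+|\nabla f|^2\rangle$. Matrix norms are Frobenius norms.

A collective variable $f(q)$ has velocity $\dot f=p\cdot\nabla f$. Its mean-square frequency under the Hamiltonian flow is therefore a static average,

$$
\omega[f]^2=\frac{\langle\dot f^2\rangle}{\operatorname{Var}f}=\frac{\langle|\nabla f|^2\rangle}{\operatorname{Var}f}.\tag{1}
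$$

The *exact slow modes* are the successive uncorrelated minimizers of Eq. (1). They are the orthonormal nonconstant solutions of

$$
(-\nabla^2+\nabla V\cdot\nabla)\varphi_k=\Omega_k^2\varphi_k,\qquad 0<\Omega_1\le\Omega_2\le\cdots.\tag{2}
$$

Equivalently, the momentum average of $\ddot\varphi_k$ equals $-\Omega_k^2\varphi_k$ at every configuration. The numbers $\Omega_k^2$ are also the relaxation rates of overdamped Langevin dynamics [3].

Throughout, $V$ is *confining*. By this we mean that it is smooth, grows at most polynomially, satisfies $V(q)/|q|\to\infty$, and gives a discrete spectrum in Eq. (2). The last property holds, for instance, when $|\nabla V|^2/2-\nabla^2V\to\infty$.

### B. Normalizing flow models

A diffeomorphism $F$ with Jacobian matrix $DF$ defines the canonical point transformation

$$
Q=F(q),\qquad P=p\,(DF)^{-1},\tag{3}
$$

where momenta are row vectors. As in Ref. [2], $F$ is a real NVP network [12]. This is a finite composition of layers $x_I\mapsto x_I\odot e^{s(x_{I^c})}+t(x_{I^c})$. We allow arbitrary index sets $I$ and tanh perceptrons $s,t$ of any size, and call the resulting class $\mathcal N$.

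It is convenient to work with limits of networks. Call a diffeomorphism *tame* if, for some $C$,

$$
C^{-1}\le\frac{1+|F(x)|}{1+|x|}\le C,\qquad |DF(x)|+|DF(x)^{-1}|\le e^{C(1+|x|)}.
$$

A sequence *converges tamely* if it converges to a diffeomorphism, locally uniformly with first derivatives, and has a common constant $C$. Let $\overline{\mathcal N}$ be the smallest class that contains $\mathcal N$ and is closed under tame limits. It is closed under composition, since composing with a fixed tame map preserves tame convergence.

By dominated convergence, $H^1(\mu)$ distances and all the losses below are continuous under tame limits. Hence the values of finitely many such quantities at a map in $\overline{\mathcal N}$ are reproduced to any accuracy by one finite network.

Let $\mathcal G$ be the group of orientation-preserving $C^2$ diffeomorphisms for which $DF$, $(DF)^{-1}$, and $D^2F$ are bounded. Appendix A proves the following.

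**Lemma 1.** *For $n\ge2$, $\mathcal G\subset\overline{\mathcal N}$.*

### C. Frequencies learned with the harmonic prior

Reference [2] uses the latent Hamiltonian $\sum_k(P_k^2+\omega_k^2Q_k^2)/2$. Put $\Lambda=\operatorname{diag}(\omega_k)$. After averaging over momenta and dropping constants, its maximum likelihood and variational losses are

$$
\begin{aligned}
\ell_{\rm ML}(F,\Lambda)&=\tfrac12\big\langle|(DF)^{-1}|^2+|\Lambda F|^2\big\rangle-\ln\det\Lambda,\\
\ell_{\rm var}(F,\Lambda)&=\mathbb E\big[\tfrac12|DF(q)|^2+V(q)\big]+\ln\det\Lambda .
\end{aligned}\tag{4}
$$

In the second line $q=F^{-1}(Q)$, and $\Lambda Q$ is standard normal.

**Theorem 1.** *Let $n\ge2$, let $\ell$ be either loss, and let $F\in\mathcal N$. If $\det\Lambda'=\det\Lambda$, there are $F_j\in\mathcal N$ with*

$$
\ell(F_j,\Lambda')\to\ell(F,\Lambda),\qquad \Lambda'F_j\to\Lambda F\ \text{ in }L^2(\mu).
$$

*In particular, $\inf_F\ell$ depends only on $\prod_k\omega_k$.*

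The proof is in Appendix B. The network cuts space into slabs and translates them, so that it stretches and squeezes on large scales while its Jacobian is nearly unchanged on most of the space. Equation (4) charges almost nothing for the cuts. In this way the fastest mode can be reported as the slowest.

## III. Exact slow modes using normalizing flow models

### A. Model architecture

We keep Eq. (3) and split $F=(F_s,F_f)$ into $m$ slow and $n-m$ fast components. The latent Hamiltonian is

$$
K=\tfrac12PGP^{T}-\tfrac12\ln\det G+U(Q_s)+\tfrac12|Q_f|^2,\qquad G=DF\,DF^{T}.\tag{5}
$$

Its first term is the exact kinetic energy in the new variables. The density $e^{-U}$ is a learnable finite Gaussian mixture, as in Ref. [5]. Writing $\gamma$ for the standard normal density in any dimension, the model density is

$$
\rho(p,q)=\gamma(p)\,e^{-U(F_s(q))}\,\gamma(F_f(q))\,\det DF(q).\tag{6}
$$

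It can be evaluated and sampled directly. The next theorem, proved in Appendix C, describes what the slow coordinates can express.

**Theorem 2.** *Let $n\ge6$ and $1\le m\le n-4$. Then $\{F_s:F\in\mathcal N\}$ is dense in $H^1(\mu;\mathbb R^m)$.*

Thus any criterion for collective variables that is continuous in $H^1(\mu)$ has the same infimum over real NVP networks as over unconstrained functions.

### B. Training approach

We read the frequencies from the actual motion of the slow coordinates. Define the $m\times m$ matrices

$$
A_{jk}=\langle\dot Q_j\dot Q_k\rangle=\langle\nabla F_j\cdot\nabla F_k\rangle,\qquad \Gamma=\operatorname{Cov}F_s .
$$

The learned frequencies $\omega_1\le\dots\le\omega_m$ solve $Av_k=\omega_k^2\Gamma v_k$. The learned modes $\xi_k=v_k\cdot(F_s-\langle F_s\rangle)$ are taken orthonormal. We minimize

$$
\mathcal L=-\langle\ln\rho\rangle+\frac12\sum_{k=1}^m\ln\omega_k=-\langle\ln\rho\rangle+\frac14\ln\frac{\det A}{\det\Gamma}.\tag{7}
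$$

The new term needs $m$ vector-Jacobian products per sample and no time ordering. If only $H$ is available, the averages can be computed by reweighting model samples with $e^{-H}/\rho$.

Let $S=-\langle\ln\pi\rangle$, and define

$$
\mathcal L_*=S+\frac12\sum_{k=1}^m\ln\Omega_k,\qquad \varepsilon=\mathcal L-\mathcal L_* .
$$

We measure the error of the modes in $L^2(\mu)$ by $\Delta=\sum_{j\le m}\operatorname{dist}^2(\varphi_j,\operatorname{span}\{\xi_k\})$.

**Theorem 3.** *Let $V$ be any confining potential.*

*(a) Every model satisfies $\omega_k\ge\Omega_k$ and*

$$
\varepsilon=\mathrm{KL}(\pi\Vert\rho)+\frac12\sum_{k=1}^m\ln\frac{\omega_k}{\Omega_k}.\tag{8}
$$

*Consequently*

$$
\mathrm{KL}(\pi\Vert\rho)\le\varepsilon,\qquad 1\le\frac{\omega_k}{\Omega_k}\le e^{2\varepsilon},\qquad \Delta\le\frac{e^{4\varepsilon}-1}{\Omega_{m+1}^2/\Omega_m^2-1},\tag{9}
$$

*where the last bound assumes $\Omega_{m+1}>\Omega_m$.*

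*(b) If $n\ge6$ and $m\le n-4$, the infimum of $\varepsilon$ over finite networks and finite mixtures is zero.*

*Proof.* Part (a) is a Rayleigh–Ritz argument. The min-max principle gives $\omega_k\ge\Omega_k$, and $-\langle\ln\rho\rangle=S+\mathrm{KL}(\pi\Vert\rho)$ gives Eq. (8). Its terms are nonnegative, which proves the first two bounds.

For the third, put $w_j=\sum_k\langle\xi_k\varphi_j\rangle^2\in[0,1]$. Then $\sum_jw_j=m$ and $\sum_k\omega_k^2=\sum_j\Omega_j^2w_j$. Also $\Delta=\sum_{j\le m}(1-w_j)=\sum_{j>m}w_j$. Therefore

$$
(\Omega_{m+1}^2-\Omega_m^2)\Delta\le\sum_{k\le m}(\omega_k^2-\Omega_k^2)\le\Omega_m^2\Big(\prod_{k\le m}\frac{\omega_k^2}{\Omega_k^2}-1\Big)\le\Omega_m^2(e^{4\varepsilon}-1).
$$

For (b), Theorem 2 gives a network whose $F_s$ is arbitrarily close to $(\varphi_1,\dots,\varphi_m)$ in $H^1(\mu)$. The sum in Eq. (8) is then arbitrarily small. Appendix D constructs a mixture and a further map in $\mathcal G$ that leave $F_s$ unchanged and make the KL divergence arbitrarily small. By Lemma 1, a finite network reproduces the resulting loss to any accuracy. ∎

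Other values of $n$ and $m$ are covered after appending decoupled oscillators with frequencies above $\Omega_m$, since these do not change $\Omega_1,\dots,\Omega_m$.

### C. Applications

*Thermodynamics.* The exact free energy is $-\ln Z=\langle H\rangle-S$. The estimate $\langle H+\ln\rho\rangle$ lies within $\varepsilon$ of it. The mutual information between slow and fast coordinates is also at most $\varepsilon$, because they are independent under $\rho$.

*Dynamics.* Under the true Hamiltonian flow, $\xi_k(q(t))$ moves on the unit sphere of $L^2(\pi)$ at constant speed $\omega_k$. The argument of Mandelstam and Tamm [13] then gives

$$
\langle\xi_k(q(t))\,\xi_k(q(0))\rangle\ge\cos\omega_kt
$$

up to the first minimum of the cosine. A small learned frequency thus guarantees slow motion, even in a chaotic system.

*Completeness.* Let $f$ be centered, normalized, and uncorrelated with the learned modes. Then $\langle f\varphi_j\rangle^2\le1-w_j$, so $\omega[f]^2\ge(1-\Delta)\Omega_{m+1}^2$. When $\Delta$ is small, no slow variable has been missed.

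## IV. Examples

### A. Harmonic chain

Let $V$ be quadratic, with normal frequencies $0<\nu_1\le\dots\le\nu_n$. The normal mode transformation minimizes both losses in Eq. (4). By Theorem 1, however, every spectrum with the same product comes arbitrarily close to that minimum.

For this system the spectrum of Eq. (2) includes overtones. To obtain only the fundamental frequencies, we take $m=n$ and fix $e^{-U}=\gamma$. All latent coordinates are then independent Gaussians, as in Ref. [2].

**Theorem 4.** *In this setting let $\varepsilon_0=\mathcal L-S-\frac12\sum_k\ln\nu_k$ and $\kappa=\nu_n/\nu_1$. Every tame $F$ has $\varepsilon_0\ge0$, with equality for the rescaled normal coordinates. Moreover,*

$$
\sum_{k=1}^n\Big|\ln\frac{\omega_k}{\nu_k}\Big|\le16\kappa^2\varepsilon_0
$$

*whenever the right side is at most one.*

The proof is in Appendix E. The constant depends only on $\kappa$, so no amount of network capacity can produce the spurious spectra of Theorem 1.

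### B. Linked rings

Some condition on the dimension is necessary in Theorem 3(b). Take two linked circles in $\mathbb R^3$ with disjoint embedded tubes of radius $2r$. Let $W$ be a smooth function of the distance $d$ to the nearer circle. It vanishes for $d\le r$, increases strictly on $[r,2r]$, and equals one beyond. Put $V=|q|^2/2+bW$ and $m=1$.

A trial function equal to $\pm1$ on the two tubes gives $\Omega_1=O(e^{-b/2})$. In contrast, *there is $c>0$ such that every network has $\omega_1\ge c$ for all large $b$.*

To prove this, let $T=T_+\cup T_-$ be the set $d\le r$. Uniformly in $b$,

$$
\langle f^2\rangle\le C\Big(\int_Tf^2\,dq+\langle|\nabla f|^2\rangle\Big).\tag{10}
$$

For $r\le d\le2r$, integrate $\nabla f$ along normal rays starting in $r/2\le d\le r$, and use that $e^{-bW}$ decreases outward. For $d\ge2r$, multiply the Gaussian Poincaré bound $\int f^2\gamma\le C(\int_Tf^2+\int|\nabla f|^2\gamma)$ by $e^{-b}$, and use $e^{-b}\le e^{-bW}$.

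Suppose that $\omega_1\to0$ along a sequence $b\to\infty$. A subsequence of the modes $\xi_1$ then converges in $H^1(T_\pm)$ to constants $a_\pm$. By Eq. (10), these are not both zero. They have opposite signs, because $\langle\xi_1\rangle=0$ and $\mu(T)\to1$.

By Fubini's theorem and the one-dimensional Sobolev inequality, each tube contains a circle parallel to its core on which $\xi_1$ is uniformly close to $a_\pm$. Hence $F$ maps two linked circles to opposite sides of a plane, which no diffeomorphism can do. This use of linking follows Hencl and Malý [11].

After three decoupled stiff oscillators are added, Theorem 3 applies and recovers the same exponentially small frequency to any relative accuracy.

## V. Discussions

The symplectic network of Ref. [2] can represent the Gibbs density and the exact slow modes of a nonintegrable system at once. Its original objectives do not select those modes stably. The numerical success reported there must therefore rely also on the limited network size or on the optimizer. Equation (7) places the selection in the loss itself.

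Exactness has a price. The slow modes are uncorrelated with one another, but they need not be mutually independent, because the exact eigenfunctions generally are not.

Our results concern exact averages and near-minimizers. They do not bound the network size, the sample size, or the training time, and the maps built in the proofs are strongly distorted. As with other variational principles, $\mathcal L_*$ is usually unknown in practice. Without added oscillators, our proof does not cover $n=4,5$ or $m>n-4$.

## Appendix A: Limits of real NVP networks

We prove Lemma 1 with the decomposition of vector fields due to Andersén and Lempert [14], keeping track of growth at infinity.

A tanh perceptron approximates any $f\in C_c^\infty(\mathbb R)$ uniformly with its derivative. To see this, mollify $f'$ with a $\operatorname{sech}^2$ kernel, take Riemann sums, and integrate. Using cutoffs, we obtain sinusoids, constants, and linear functions as local $C^1$ limits with uniformly bounded slopes. In the first two cases the values are uniformly bounded too. Hence $\overline{\mathcal N}$ contains translations, elementary shears, and positive diagonal maps, and therefore all orientation-preserving affine maps.

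Let $\mathcal V$ be the set of smooth vector fields with $|v|+|Dv|\le C(1+|x|)$ whose flows lie in $\overline{\mathcal N}$ for all times. By Grönwall's inequality, it is closed under local $C^1$ limits to smooth fields with a common $C$. It is also a vector space, by the Lie–Trotter formula. Indeed, a step of length $1/N$ changes $1+|x|$ by a factor at most $e^{C/N}$. Its Jacobian and inverse Jacobian have operator norm at most $e^{C'(1+|x|)/N}$, so the Trotter products converge tamely.

Let $f$ be a sinusoid, and let $x,y$ be two coordinates of any linear coordinate system. The fields $f(x)\partial_y$ and $yf'(x)\partial_y$ generate additive and multiplicative coupling layers, so they lie in $\mathcal V$. In particular, $\mathcal V$ contains all transverse plane waves. It contains the longitudinal ones as well, since

$$
f(x)\partial_x=\lim_{\delta\to0}\Big[f(x+\delta y)\big(\partial_x-\delta^{-1}\partial_y\big)+\delta^{-1}f(x)\partial_y+yf'(x)\partial_y\Big].
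$$

The first two terms are transverse, and the bracket obeys the growth bound uniformly in $\delta$. Riemann sums of the Fourier integral now show that $\mathcal V$ contains all smooth compactly supported fields. By smoothing and time discretization, $\overline{\mathcal N}$ contains the flows of compactly supported, time-dependent $C^1$ fields.

Finally, let $F\in\mathcal G$. After an affine change, $F(0)=0$ and $DF(0)=I$. The maps $F_t(x)=F(tx)/t$ join the identity to $F$ and have a common bi-Lipschitz constant $\lambda$. Their velocity field satisfies $|v_t|\le C|x|^2$ and $|Dv_t|\le C|x|$. Cut it off between radii $R$ and $2R$.

The resulting time-one map equals $F$ for $|x|\le R/\lambda$ and the identity for $|x|\ge2R$. In between, its values have norm in $[R/\lambda^2,2R]$, and its Jacobian and inverse Jacobian are bounded by $e^{CR}$. These maps converge tamely to $F$ as $R\to\infty$. ∎

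## Appendix B: Degeneracy of the harmonic-prior losses

We use the following bound here and in Appendix C. Let $w\ge0$ be $\mathbb Z^n$-periodic with mean $\bar w$, let $h\le1$, and let $E_h$ be the $\sqrt n\,h$-neighborhood of a set $E$. Summing over cells gives

$$
\int_Ew(x/h)\,e^{-|x|}dx\le C\bar w\int_{E_h}e^{-|x|}dx.\tag{B1}
$$

Allow $\Lambda$ in Eq. (4) to be any matrix of positive determinant. Elementary shears generate $SL(n,\mathbb R)$. It therefore suffices to change $\Lambda$ by one shear $M:(x,y)\mapsto(x+ay,y)$, acting on two coordinates. The construction resembles the structured deformations of Ref. [15].

For small $\theta$, choose smooth functions with $b(0)=0$, $b(y+1)=b(y)+1$, and $g(y+1)=g(y)+1$, such that:

- $b'\ge(1-\theta)/(1-\theta^3)$, with equality on $[\theta^3,1]$. Thus $b$ maps $[0,\theta^3]$ onto $[0,\theta]$.
- $0\le g'\le2/\theta$, and $g'=0$ on $[\theta,1]$.

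The map $\Psi(x,y)=(x+a\,g(b(y)),\,b(y))$ lies in $\mathcal G$, and

$$
(D\Psi)^{-1}=\begin{pmatrix}1&-a\,g'(b(y))\\0&1/b'(y)\end{pmatrix}.
$$

The mean of $|(D\Psi)^{-1}-I|^2$ over a period is at most $\theta^3(4a^2/\theta^2+1)+O(\theta^2)=O(\theta)$. Put $\Psi_\theta(z)=\theta\Psi(z/\theta)$. Then $\Psi_\theta\to M$ uniformly. By Eq. (B1), $(D\Psi_\theta)^{-1}\to I$ in $L^2$ for every weight bounded by $Ce^{-|z|}$.

The inverse Jacobian of $\Psi_\theta\circ F$ is $(DF)^{-1}(D\Psi_\theta)^{-1}$. The Jacobian of $\Psi_\theta^{-1}\circ F$ at the point with latent coordinate $Q$ is $D\Psi_\theta(Q)^{-1}DF(F^{-1}\Psi_\theta Q)$. Since $F$ is tame, the weights that arise in Eq. (4) have the required decay. Dominated convergence handles the remaining terms, and we obtain

$$
\ell_{\rm ML}(\Psi_\theta\circ F,\Lambda M^{-1})\to\ell_{\rm ML}(F,\Lambda),\qquad
\ell_{\rm var}(\Psi_\theta^{-1}\circ F,\Lambda M)\to\ell_{\rm var}(F,\Lambda).
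$$

In both cases the normalized coordinates converge uniformly to $\Lambda F$. Lemma 1 replaces these maps by finite networks, which proves Theorem 1. ∎

## Appendix C: Approximation of arbitrary collective variables

To prove Theorem 2, we collapse space onto a low-dimensional set while barely changing the target. On that set, shears can write the target into the coordinates. The collapse adapts the skeleton retractions of Ref. [16]. The last step uses Whitney's generic projections in their semialgebraic form [17].

We need two standard facts [18]. Images of semialgebraic sets under semialgebraic maps are semialgebraic, of no larger dimension. The closure of a semialgebraic set is semialgebraic, of the same dimension.

Let $\mathcal D$ be the closure of $\mathcal G$ in $H^1(\mu;\mathbb R^n)$. By Lemma 1, it suffices to approximate the target $u_0$ by the first $m$ components of a member of $\mathcal D$. By density, we may take $u_0$ to be a polynomial map times a compactly supported, piecewise polynomial $C^2$ cutoff. Constants $C$ depend only on $n$, $\mu$, and $u_0$. Note that $\mu\le Ce^{-|x|}$.

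If $f\in\mathcal D$, then $T\circ f\in\mathcal D$ in each of the following cases.

(i) $T\in\mathcal G$, or $(1-\delta)T+\delta\,\mathrm{id}\in\mathcal G$ for all $\delta\in(0,1)$. The first case follows from the chain rule and dominated convergence. The second follows by letting $\delta\to0$.

(ii) $T(x)=x+g(\Pi x)e$, where $e$ is a unit vector, $\Pi$ projects onto $e^\perp$, and $g$ is Lipschitz. Indeed, for mollifications $g_j$, the functions $g_j\circ\Pi f$ converge weakly in $H^1(\mu)$ to $g\circ\Pi f$. By Mazur's lemma, convex combinations converge strongly. These combinations define shears in $\mathcal G$.

We choose three small parameters in the order $\tau,\eta,h$.

**Step 1: Making the target affine on balls.** There are finitely many disjoint open balls $B_a^2$, with centers $x_a$ and strictly smaller concentric balls $B_a^0\Subset B_a^1\Subset B_a^2$, and a compactly supported semialgebraic $C^2$ map $u$, such that:

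- $\|u-u_0\|_{C^1}\le\eta$;
- $u$ is affine on $B_a^2$, with linear part $L_a$ of rank $m$;
- $E=\bigcup_a\overline{B_a^0}$ satisfies $\int_{E^c}e^{-|x|}dx\le\eta$.

To construct them, use Vitali's theorem to cover all but weight $\eta/2$ by finitely many disjoint balls of radius at most $r$. Shrink these by the factors $1-3\zeta$, $1-2\zeta$, and $1-\zeta$, where $\zeta$ is a small multiple of $\eta$. Patch in the linear Taylor polynomials of $u_0$ with piecewise polynomial cutoffs. The $C^1$ error is $O(r/\zeta)$, which is small for small $r$. A further small perturbation gives full rank.

Fix an integer $R$ such that the closed balls and the support of $u$ lie in $(-R+1,R-1)^n$.

**Step 2: Opening thin cavities.** Define the periodic function $s\ge0$ by

$$
s(y)^{-2}=\sum_{|I|=3}\Big(\sum_{i\in I}\sin^2\pi y_i\Big)^{-1}.
$$

It vanishes where three coordinates are integers. This set has codimension three, so the integral of $s^{-2}$ over $\{s<\tau\}$ in one cell is at most $C\tau$. Also $|\nabla\ln s|\le C/s$.

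Let $Y=\sum_i(2\pi)^{-1}\sin(2\pi y_i)\,\partial_i$. Its flow $Y^t$ multiplies each $\tan\pi y_i$ by $e^t$. Since $Y\sin^2\pi y_i=2\sin^2\pi y_i\cos^2\pi y_i$, we have $0\le Y\ln s\le1$.

Choose a smooth $\vartheta$ that vanishes on $(-\infty,0]$, with $0\le\vartheta'\le1$ and $\vartheta(z)\ge z-1$. For $s>0$ put

$$
t(y)=\vartheta\big(\ln(\tau/s(y))\big),\qquad O(y)=Y^{t(y)}(y).
$$

Then $O=\mathrm{id}$ on $\{s\ge\tau\}$. Elsewhere $|DO|\le C(e^t+|\nabla t|)\le C/s$. Hence the cell average of $|DO-I|^2$ is at most $C\tau$.

Approximate $\vartheta$ locally in $C^1$ by smooth functions $\vartheta_j$ that vanish on $(-\infty,0]$, are eventually constant, and have $0\le\vartheta_j'\le1-1/j$. The corresponding times $t_j$ are smooth and periodic, with $1+Yt_j\ge1/j$. Each map $O_j$ therefore reparametrizes every orbit bijectively and has Jacobian determinant $(1+Yt_j)\det DY^{t_j}>0$. By periodicity, $O_j\in\mathcal G$.

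The derivative bound above is uniform in $j$. By dominated convergence, $O_h(x)=hO(x/h)$ belongs to $\mathcal D$. It moves points by at most $\sqrt n\,h$.

At most two coordinates of $y$ have $|\sin\pi y_i|<s/\sqrt3$. Since $e^ts\ge\tau/e$, all the others satisfy $|\tan\pi O(y)_i|\ge\tau/(e\sqrt3)$. Thus *at most two coordinates of $O_h(x)$ lie within $\tau h/20$ of $h\mathbb Z$.*

**Step 3: Collapsing the space between the balls.** Let $1/h$ be an integer. Take a smooth odd staircase $c$ that rises by $h$ within distance $\tau h/20$ of each point of $h\mathbb Z\cap[-R,R]$ and is flat elsewhere. We may assume $0\le c'\le C/\tau$. Then $|c(z)-z|\le h$ on $[-R,R]$ and wherever $c'\ne0$.

Let $\chi:\mathbb R^n\to[0,1]$ be smooth and independent of $h$, with $\chi=0$ near $E$ and $1-\chi$ compactly supported in $\bigcup_aB_a^1$. Write $x^{(i)}$ for $x$ with $x_i$ replaced by $c(x_i)$, and define

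$$
\Theta_i(x)=x+\chi(x^{(i)})\,\big(c(x_i)-x_i\big)\,e_i,\qquad \Theta=\Theta_n\circ\dots\circ\Theta_1 .
$$

The derivative of the $i$th component of $\Theta_i$ with respect to $x_i$ is

$$
1-\chi+c'(x_i)\big[\chi+(c(x_i)-x_i)\,\partial_i\chi\big].
$$

This is nonnegative for small $h$. If $\chi\ge1/2$, the bracket is positive. Otherwise the expression is at least $1/2-Ch\|\nabla\chi\|_\infty/\tau$. Hence rule (i) applies to each $\Theta_i$. Moreover $|D\Theta|\le C_\tau$ for small $h$, where $C_\tau$ does not depend on $\eta$.

Apply $\Theta$ to a point in the range of $O_h$. If $\chi=1$ at all $n$ stages, every coordinate is replaced by its value under $c$. By Step 2, all but two coordinates then take one of finitely many plateau values. If $\chi<1$ at some stage, the final point is within $\sqrt n\,h$ of the support of $1-\chi$. So, for small $h$,

$$
\operatorname{range}(\Theta\circ O_h)\subset\bigcup_aB_a^1\ \cup\ \{\text{finitely many two-dimensional planes}\}.\tag{C1}
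$$

Put $\hat u=u\circ\Theta\circ O_h$. Then $\hat u\to u$ uniformly as $h\to0$: points of $[-R,R]^n$ move by $O(h)$, and both functions vanish outside that cube. On $B_a^0$ we have $D\hat u-Du=L_a(DO_h-I)$. Off $E$ we have $|D\hat u-Du|\le C_\tau(1+|DO_h|)$. Equation (B1) gives

$$
\limsup_{h\to0}\|\hat u-u\|_{H^1(\mu)}^2\le C\tau+C_\tau'\eta .\tag{C2}
$$

It remains to show that $\hat u$ consists of the first $m$ components of a member of $\mathcal D$.

**Step 4: Collapsing the balls to parallel discs.** Let $\beta_a$ be a nondecreasing, piecewise polynomial $C^2$ function of $|x-x_a|$, equal to zero on $B_a^1$ and to one outside $B_a^2$. In $B_a^2$ write $x=x_a+v+w$, with $w\in\ker L_a$ and $v\perp\ker L_a$, and set

$$
\Xi(x)=x_a+v+\beta_a(x)\,w .
$$

Elsewhere let $\Xi=\mathrm{id}$. This map is radially nondecreasing in $w$, so rule (i) applies. It satisfies $u\circ\Xi=u$ and maps $B_a^1$ onto an $m$-dimensional disc.

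Complete $L_a$ to a square matrix $M_a$ of positive determinant by adding rows that span $\ker L_a$. For large $N$ there is a semialgebraic $\Phi\in\mathcal G$ with

$$
\Phi(x)=x_a+M_a(x-x_a)/N\quad\text{on each }B_a^1 .
$$

To build it, first multiply $x-x_a$ by $1/N+(1-1/N)\beta_a$. Then factor $M_a$ into matrices $M$ close to $I$, and apply the diffeomorphisms $x\mapsto x+(1-\beta_a)(M-I)(x-x_a)$ in turn. For large $N$, all the intermediate images of $B_a^1$ stay where $\beta_a=0$.

The map $f=\Phi\circ\Xi\circ\Theta\circ O_h$ lies in $\mathcal D$. By Eq. (C1), it takes values in a set $X$ of the following form: a semialgebraic set of dimension at most two, together with finitely many ellipsoidal discs parallel to $\mathbb R^m\times\{0\}$. Define

$$
\psi(x)=N^{-1}u(\Phi^{-1}x)-(x_1,\dots,x_m).
$$

This map is Lipschitz, semialgebraic, and *constant on each disc*.

**Step 5: Writing in the target.** Because the discs are parallel,

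$$
\dim(X-X)\le\max(4,\,m+2)\le n-2 .
$$

This is where we use $n\ge6$ and $m\le n-4$. The closure of the set of secant directions of $X$ has dimension at most $n-2$, so it is nowhere dense in the unit sphere. Choose $e^{(1)}$ outside it and arbitrarily close to $e_1$.

The projection $\Pi$ along $e^{(1)}$ satisfies $|\Pi x-\Pi x'|\ge c_0|x-x'|$ on $X$, for some $c_0>0$. Hence $\psi_1=g\circ\Pi$ on $X$, where $g$ is Lipschitz and extends to the whole hyperplane. Rule (ii) gives $f+\psi_1(f)e^{(1)}\in\mathcal D$.

This shear is bi-Lipschitz, is semialgebraic on $X$, and translates each disc. The image of $X$ therefore has the same form as $X$. The transported map $\psi$ is again Lipschitz, semialgebraic, and constant on the discs. Repeating the argument gives

$$
f+\sum_{k\le m}\psi_k(f)\,e^{(k)}\in\mathcal D ,
$$

with each $e^{(k)}$ arbitrarily close to $e_k$. Since $\mathcal D$ is closed, it contains $f+(\psi(f),0)$. The first $m$ components of this map are $\hat u/N$. Multiplying by $N$ and using Eq. (C2) proves Theorem 2. ∎

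## Appendix D: Making the fast coordinates Gaussian

Let $F\in\mathcal N$, and let $f(x,y)$ be the density of $(F_s,F_f)$ under $\mu$. It is smooth, positive, and decays faster than any exponential. Denote its marginal by $f_s(x)$ and its conditional density by $f(y|x)$. The functions $|\ln f|$, $|\ln f_s|$, and $|x|^2+|y|^2$ are all $f$-integrable.

Take smooth compactly supported cutoffs $\chi_1(x),\chi_2(y)\in[0,1]$ with $\int\chi_2\gamma\,dy\ge1/2$, and set

$$
w(y|x)=(1-\chi_1\chi_2)\,\gamma(y)+\chi_1\chi_2\,f(x,y)\,\frac{\int\chi_2\gamma\,dy}{\int\chi_2f\,dy}.
$$

This is a smooth positive conditional density that equals $\gamma(y)$ outside a compact set. By the compactly supported Poincaré lemma, $w-\gamma=\operatorname{div}_yJ$ for a smooth compactly supported field $J$ in the $y$ directions.

Following Moser [19], take the time-one map $T$ of the field $J/[(1-t)w+t\gamma]$. It lies in $\mathcal G$, fixes $x$, and carries $w(\cdot|x)$ to $\gamma$. The model built from $T\circ F$ has

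$$
\mathrm{KL}(\pi\Vert\rho)=\mathrm{KL}(f_s\Vert e^{-U})+\int f\ln\frac{f(y|x)}{w(y|x)}\,dx\,dy .
$$

As the cutoffs increase to one, $w\to f(y|x)$ pointwise, while $w\ge\min\{\gamma(y),f(y|x)/2\}$. The integrand thus has an integrable upper bound. By the reverse Fatou lemma, the second term, which is nonnegative, tends to zero.

For the first term, choose finite Gaussian mixtures $g_j\to f_s$ almost everywhere, and put $e^{-U}=(1-\delta)g_j+\delta\gamma$. The integrand is at most $f_s\ln[f_s/(\delta\gamma)]$, which is integrable. The upper limit of this term is therefore at most $-\ln(1-\delta)$, and $\delta$ is arbitrary. ∎

## Appendix E: Stability of the harmonic spectrum

Here $\mu$ is Gaussian, and its covariance $\Sigma$ has eigenvalues $\nu_k^{-2}$. Put $f=A^{-1/2}F$. Then $\langle Df\,Df^T\rangle=I$, and $\operatorname{Cov}f$ has eigenvalues $\omega_k^{-2}$. Define

$$
\mathcal E=\big\langle\tfrac12(|Df|^2-n)-\ln\det Df\big\rangle=-\langle\ln\det Df\rangle .
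$$

The first integrand is pointwise nonnegative, so $\mathcal E\ge0$. Let $\mathcal J\ge0$ be the KL divergence of the law of $f$ from the Gaussian with the same mean and covariance. Then $\mathcal J\le\mathrm{KL}(\pi\Vert\rho)$. The entropy of $f(q)$ equals that of $q$ minus $\mathcal E$. Hence

$$
\sum_k\ln\frac{\omega_k}{\nu_k}=\mathcal E-\mathcal J,\qquad \varepsilon_0\ge\frac{\mathcal E+\mathcal J}2.\tag{E1}
$$

This proves $\varepsilon_0\ge0$. The rescaled normal coordinates have $\rho=\pi$ and $\omega_k=\nu_k$, so they give equality.

Next we show that $Df$ is nearly constant. Estimates of this kind are known as geometric rigidity and have been used in representation learning [20]. For our energy there is a short proof by entropy.

Put $\sigma=1/\nu_n$ and write $q=w+\sigma z$, where $z$ is standard normal and $w$ is an independent Gaussian with covariance $\Sigma-\sigma^2I$. Condition on $w$, and let $f_j$ be the Hermite components of $f$ in $z$. Since Gaussians maximize entropy at fixed covariance,

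$$
\mathbb E_z\ln\det Df\le\tfrac12\ln\det(\sigma^{-2}\operatorname{Cov}_zf)\le\tfrac12\big(\sigma^{-2}\operatorname{tr}\operatorname{Cov}_zf-n\big).
$$

The conditional mean of the first integrand of $\mathcal E$ is therefore at least

$$
\frac1{2\sigma^2}\sum_{j\ge1}(j-1)\|f_j\|^2\ge\frac1{4\sigma^2}\sum_{j\ge2}j\|f_j\|^2=\frac14\operatorname{Var}_zDf .
$$

The Gaussian maximal correlation between $q$ and $w$ is $\sqrt{1-\kappa^{-2}}$, so $\operatorname{Var}g\le\kappa^2\,\mathbb E_w\operatorname{Var}_zg$ for every square-integrable $g(q)$. With $M=\langle Df\rangle$, we obtain

$$
\delta:=\langle|Df-M|^2\rangle\le4\kappa^2\mathcal E\le8\kappa^2\varepsilon_0\le\tfrac12 .
$$

The matrix $I-MM^T$ is positive semidefinite with trace $\delta$. Thus $M$ is a contraction and $\det MM^T\ge1-\delta$. Projection onto linear functions gives $\operatorname{Cov}f\succeq M\Sigma M^T$.

Let $a_k$ be the eigenvalues of $M\Sigma M^T$ in decreasing order. They satisfy $a_k\le\nu_k^{-2}$ and $a_k\le\omega_k^{-2}$. The positive parts of $x_k=\ln(\omega_k/\nu_k)$ therefore obey

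$$
\sum_kx_k^+\le-\tfrac12\sum_k\ln(a_k\nu_k^2)=-\tfrac12\ln\det MM^T\le\delta .
$$

Finally, Eq. (E1) gives

$$
\sum_k|x_k|=2\sum_kx_k^+-\sum_kx_k\le8\kappa^2\mathcal E+\mathcal J\le16\kappa^2\varepsilon_0 ,
$$

which proves Theorem 4. ∎
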